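\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bsi}{\overline{\sigma}}
\newcommand{\bta}{\overline{\tau}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathsf{F}_{\lam}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem*{theo-intro}{Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Examples}{Examples}

\title{The Singularity of the Fusion Function\\ for Cyclotomic Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the fusion function of a cyclotomic Hecke algebra to converge to a primitive idempotent along an arbitrary approach to the content vector of a multi-tableau. We determine all ribbon tilings that give a fusion procedure, and show that the variables can be evaluated in any order compatible with skew shapes. A generic straight line gives the idempotent exactly when the shape contains no $4\times4$ square.
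\end{abstract}

\section{Introduction}

This article takes up the fusion procedure of Ogievetsky and Poulain d'Andecy \cite{OP} for the cyclotomic Hecke algebra $H(m,1,n)$. Let $\T$ be a standard $m$-tableau of shape $\lam$ and size $n$, let $c=(c_1,\dots,c_n)$ be its vector of quantum contents, and let $E_\T$ be the corresponding primitive idempotent. Their theorem states that
\begin{equation}\label{OP}
E_\T=\F\,\Phi(u_1,\dots,u_n)\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots\big|_{u_n=c_n},
\end{equation}
where $\Phi$ is a rational function independent of $\T$, and $\F$ is a non-zero number given by a hook product. The point $c$ is usually singular for $\Phi$, and \eqref{OP} describes one way of reaching it. We determine the singularity itself. Our results can be summarized as follows.

\begin{theo-intro}
\textup{(i)} There are explicit homogeneous rational functions $\chi_y$ of the variables $x_a=u_a/c_a-1$, indexed by the permutations $y$ fixing $c$, such that $\F\Phi(u)\to E_\T$ along a given sequence $u\to c$ if and only if $\chi_y\to0$ for all $y\neq1$.

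\textup{(ii)} Formula \eqref{OP} holds for every order of the evaluations in which the nodes already evaluated always form a skew shape.

\textup{(iii)} Tile $\lam$ by ribbons and put $u_a=z_Bc_a$ for all nodes $a$ of a tile $B$. The resulting function of the $z_B$ is regular at $z=(1,\dots,1)$ if and only if the tiling has no ladder \textup{(}Section~\textup{\ref{sec-comb})}. Its value is then $\F^{-1}E_\T$.

\textup{(iv)} $\F\Phi$ tends to $E_\T$ along a generic straight line through $c$ if and only if no diagram of $\lam$ contains a $4\times4$ square. If one contains a $6\times6$ square, then $\Phi$ has a pole at $c$ on a generic line.
\end{theo-intro}

For $m=1$ two kinds of fusion procedure are known. In the first, due to Cherednik \cite{Ch} and Nazarov \cite{Na}, one uses a single parameter for each row, or for each column. Grime proved the analogue for principal hooks \cite{Gr1}. For the symmetric group he also proposed a ribbon version, without a complete proof, and gave evidence that other decompositions lead to poles \cite[Chapter~5]{Gr2}. Part (iii) determines all ribbon tilings that work, for every $m$. They include rows, columns, hooks and all outside decompositions in the sense of \cite{HG}.

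The second kind, consecutive evaluation, was introduced by Molev \cite{Mo} and carried over to Hecke algebras in \cite{IMO}. Formula \eqref{OP} is of this kind. So are the one-parameter family conjectured in \cite{OP} and obtained by Cui \cite{Cu}, and the recent formulas of \cite{JKLMZ}. All of these evaluate the variables in the order given by the tableau. Part (ii) allows many other orders, for instance the reverse one. For the remaining orders our expansion of $\Phi$ gives a finite test, but we do not have a description of all admissible orders in terms of shapes.

The proofs use several known ideas. Lemma~\ref{dual} is a case of the orthogonality of Yang--Baxter bases \cite{LLT}. The operators $\psi_k$ come from the polynomial representation of quiver Hecke algebras \cite{KL,Ro} and from their relation to Hecke algebras \cite{BK,Ro}. The degree of $\chi_y$ is a value of Lusztig's quadratic form for tight monomials \cite{Lu}, and failures of positivity of this form in type A were found by Reineke \cite{Re}. Modules attached to skew shapes go back to Cherednik, see \cite{Ra}.

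In the last section we remove the semisimplicity assumption from \eqref{OP}, replacing evaluations by residues.

\section{Definitions}

\subsection{Cyclotomic Hecke algebra and Baxterized elements}

Let $q,v_1,\dots,v_m$ be non-zero complex numbers. Put $\varepsilon=q-q^{-1}$ and $f(r)=\prod_j(r-v_j)$. The algebra $H_n=H(m,1,n)$ has generators $\tau,\sigma_1,\dots,\sigma_{n-1}$. The $\sigma_i$ satisfy the braid relations, and
\[
\sigma_i^2=\varepsilon\sigma_i+1,\qquad \tau\sigma_1\tau\sigma_1=\sigma_1\tau\sigma_1\tau,\qquad \tau\sigma_i=\sigma_i\tau\ \ (i>1),\qquad f(\tau)=0 .
\]
Its dimension is $m^nn!$ \cite{AK}. The $\sigma_i$ generate the Hecke algebra $A_n$ of type A, with basis $\sigma_y$, $y\in S_n$. Until Section~\ref{sec-rem} we assume that
\begin{equation}\label{ss}
q^{2i}\neq1\quad(1\le i\le n),\qquad q^{2i}v_j\neq v_k\quad(j\neq k,\ |i|<n).
\end{equation}
These are the restrictions of \cite{OP}, with $q^2\neq1$ made explicit.

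The Baxterized elements $\bsi_i(a,b)=\sigma_i+\varepsilon b/(a-b)$ satisfy
\begin{equation}\label{YB}
\begin{gathered}
\bsi_i(a,b)\bsi_{i+1}(a,r)\bsi_i(b,r)=\bsi_{i+1}(b,r)\bsi_i(a,r)\bsi_{i+1}(a,b),\\
\bsi_i(a,b)\bsi_i(b,a)=(a-q^2b)(a-q^{-2}b)(a-b)^{-2}.
\end{gathered}
\end{equation}
The element $\bta(r)=f(r)(r-\tau)^{-1}$ is a polynomial in $r$ and $\tau$, monic of degree $m-1$ in $\tau$. With $\delta_k=\sigma_1^{-1}\cdots\sigma_{k-1}^{-1}$, the fusion function is
\[
\Phi=\phi_n\cdots\phi_1,\qquad \phi_k=\bsi_{k-1}(u_k,u_{k-1})\cdots\bsi_1(u_k,u_1)\,\bta(u_k)\,\delta_k .
\]

\subsection{$m$-partitions, ribbons and ladders}\label{sec-comb}

Fix an $m$-tuple $\lam$ of Young diagrams with $n$ nodes in all, and a standard $m$-tableau $\T$ of shape $\lam$. The node $(i,j)$, in row $i$ and column $j$ of the $p$-th diagram, has quantum content $v_pq^{2(j-i)}$. We also name a node by its entry $a$ in $\T$, and write $c_a$ for its content.

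Write $a\prec b$ if $a\ne b$ lie in one diagram and $b$ is weakly below and weakly to the right of $a$. A set of nodes is \emph{convex}, or a skew shape, if it contains every node lying between two of its nodes. A \emph{diagonal} consists of the nodes of one diagram with a given value of $j-i$. The \emph{following} diagonal has $j-i$ larger by one. Nodes on equal or consecutive diagonals are comparable. By \eqref{ss}, $c_a=c_b$ exactly when $a,b$ lie on one diagonal, and $c_b=q^2c_a$ exactly when the diagonal of $b$ follows that of $a$.

For a partition $\B$ of the set of nodes into blocks, let $L_\B$ be the set of points $u$ with $u_a=z_Bc_a$ for $a\in B\in\B$. The $z_B\in\C^\times$ are coordinates on $L_\B$. We call $\B$ \emph{thin} if each block meets each diagonal at most once. In this case $L_\B$ lies in no hyperplane $u_a=u_b$, so $\Phi|_{L_\B}$ is defined. A \emph{ribbon} is an edge-connected set of nodes meeting each diagonal at most once. Ribbons are convex. The \emph{first} node of a ribbon is the one with the least $j-i$.

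A \emph{ladder} of a thin partition consists of two distinct blocks $B,B'$ and of nodes $a_i\in B$, $b_i\in B'$ with $a_i\prec b_i$, lying on consecutive diagonals $D_i$ ($i=1,\dots,r$, $r\geq1$), such that:
\begin{itemize}
\item[(L1)] for $i<r$, either $a_i\prec a_{i+1}\prec b_i\prec b_{i+1}$ or $a_{i+1}\prec a_i\prec b_{i+1}\prec b_i$;
\item[(L2)] no node of $B\cup B'$ on the diagonal preceding $D_1$ lies between $a_1$ and $b_1$, and none on the diagonal following $D_r$ lies between $a_r$ and $b_r$.
\end{itemize}
For a tiling by ribbons, a ladder is thus a sub-ribbon of a tile $B$ which is an upper set of $(B,\prec)$, and whose translate by some $(t,t)$, $t\geq1$, is a lower set of another tile.

\section{Idempotents and the affine Hecke algebra}\label{sec-aff}

In this section we recall the seminormal representations. We then expand $\Phi$ near an arbitrary point.

The Jucys--Murphy elements $J_1=\tau$, $J_{k+1}=\sigma_kJ_k\sigma_k$ commute. By \cite{AK}, the irreducible module $V_{\lam}$ has a basis $v_{\mathcal S}$ indexed by the standard $m$-tableaux of shape $\lam$, and $J_k$ multiplies $v_{\mathcal S}$ by the content of $k$ in $\mathcal S$. The vector $\sigma_kv_{\mathcal S}$ is a combination of $v_{\mathcal S}$ and $v_{s_k\mathcal S}$, with coefficients depending only on the contents of $k$ and $k+1$. The second term occurs exactly when $s_k\mathcal S$ is standard. The idempotent $E_\T$ projects $V_{\lam}$ onto $\C v_\T$ and kills the other irreducible modules. We write $v_\T^*$ for the coordinate at $v_\T$.

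Let $h\mapsto h^+$ be the shift $\sigma_i\mapsto\sigma_{i+1}$. Put $Y^{(1)}=1$ and
\[
Y^{(k)}=\bsi_{k-1}(u_k,u_{k-1})\cdots\bsi_1(u_k,u_1)\,\big(Y^{(k-1)}\big)^+,\qquad Y=Y^{(n)},\qquad G=\bta(u_n)\delta_n\cdots\bta(u_1)\delta_1 .
\]
The function $Y$ takes values in $A_n$ and is homogeneous of degree $0$. The function $G$ is a polynomial.

\begin{Lemma}\label{fact}
We have $\Phi=YG$. There is a linear map $\pi\colon H_n\to A_n$ such that $\pi(hG(u))=h$ for all $h\in A_n$ and all $u$. In particular, $Y=\pi(\Phi)$.
\end{Lemma}

\begin{proof}
The braid relations give
\begin{equation}\label{shift}
\tau^i\delta_kh=h^+\tau^i\delta_k\qquad(h\in A_{k-1}),
\end{equation}
and $\Phi=YG$ follows by induction on $n$.

For $n\ge2$ let $N=\sum_{i}A_n\tau^i\delta_nH_{n-1}$. This space contains $1$ and is stable under left multiplication by $A_n$. It is also stable under $\tau$. Indeed, by \eqref{shift} and $A_n=A_{n-1}^++A_{n-1}^+\sigma_1A_{n-1}^+$, it suffices to check that $\tau\sigma_1\tau^i\delta_n\in N$. Since $\sigma_1\tau\sigma_1$ commutes with $\tau$, this element equals $\sigma_1^{-1}\tau^i\delta_n\tau+\varepsilon\delta_n\tau^{i+1}$.

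Thus $N=H_n$. By induction and \eqref{shift}, the elements $\tau^{i_n}\delta_n\cdots\tau^{i_1}\delta_1$, $0\le i_k<m$, span $H_n$ as a left $A_n$-module. By dimension they form a basis. Let $\pi$ be the coefficient of the element with all $i_k=m-1$.
\end{proof}

Let $\widehat A_n$ be the affine Hecke algebra, generated by $A_n$ and commuting invertible elements $X_1,\dots,X_n$, with $X_{k+1}=\sigma_kX_k\sigma_k$ and $\sigma_kX_i=X_i\sigma_k$ for $i\ne k,k+1$. It maps onto $H_n$ by $X_k\mapsto J_k$. \emph{Weights} are joint eigenvalues of the $X_k$, and their multiplicities are dimensions of generalized eigenspaces.

Put $K=\C(u_1,\dots,u_n)$. The principal series module is $M_K=(K\otimes A_n)e$, where $X_ke=u_ke$. If a weight vector $\xi$ has $X_k\xi=a\xi$ and $X_{k+1}\xi=b\xi$ with $a\ne b$, then $\bsi_k(a,b)\xi$ is a weight vector with $a$ and $b$ interchanged. By \eqref{YB}, $M_K$ therefore has a basis $e_w$, indexed by the orderings $w=(w_1,\dots,w_n)$ of the \emph{labels} $1,\dots,n$, such that $e_{(1,\dots,n)}=e$ and
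\begin{equation}\label{ew}
X_ke_w=u_{w_k}e_w,\qquad \bsi_k(u_a,u_b)\,e_w=\frac{qu_a-q^{-1}u_b}{u_a-u_b}\,e_{w'} .
\end{equation}
Here and below $a=w_k$, $b=w_{k+1}$, and $w'$ is $w$ with these two labels interchanged. Let $\chi(\xi)$ denote the coefficient of $e$ when $\xi\in M_K$ is expanded in this basis.

\begin{Lemma}\label{dual}
There is a basis $\sigma_y^\vee$ of $A_n$, independent of $u$, such that $Y=\sum_{y\in S_n}\chi(\sigma_ye)\,\sigma_y^\vee$.
\end{Lemma}

\begin{proof}
Let $\langle h\rangle$ be the coefficient of $\sigma_{w_0}$ in $h$, where $w_0$ is the longest permutation. The form $\langle hh'\rangle$ is non-degenerate, because $\langle\sigma_y\sigma_{y'}\rangle=\delta_{yy',w_0}$ when $\ell(y)+\ell(y')\le\ell(w_0)$. It thus suffices to show that $\langle hY\rangle=\chi(he)$ for $h\in A_n$.

Consider the principal series module whose generator $e'$ has weight $(u_n,\dots,u_1)$. The vector $Ye'$ has weight $(u_1,\dots,u_n)$, so $he\mapsto hYe'$ is a homomorphism. Up to scalars, the other weight vectors are obtained from $e'$ by fewer than $\ell(w_0)$ Baxterized factors. Hence $\langle\,\cdot\,\rangle$ vanishes on them, while $\langle Y\rangle=1$.
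\end{proof}

For the rest of this section, $c$ is an \emph{arbitrary} point of $(\C^\times)^n$. Let $\cO\subset K$ be its local ring, and put $x_a=u_a/c_a-1$ and $M=(\cO\otimes A_n)e$. Define $K$-linear operators on $M_K$ by
\begin{equation}\label{psi}
\psi_ke_w=\begin{cases}(e_{w'}-e_w)/(x_a-x_b)&\text{if }c_b=c_a,\\ (x_a-x_b)\,e_{w'}&\text{if }c_b=q^2c_a,\\ e_{w'}&\text{otherwise.}\end{cases}
\end{equation}
Choose a reduced word for each $y\in S_n$ and let $\psi_y$ be the corresponding product. We picture the word by strands, the strand starting at $a$ ending at $y(a)$.

Let $W_c$ be the stabilizer of $c$ in $S_n$. For $y\in W_c$ put
\[
\chi_y=\chi(\psi_ye).
\]
Then $\chi_1=1$. In general $\chi_y$ is a rational function of $x$, with poles only on hyperplanes $x_a=x_b$ with $c_a=c_b$. It is homogeneous of degree
\begin{equation}\label{deg}
d(y)=\#\{a<b:\ y(a)>y(b),\ c_b=q^2c_a\}-\#\{a<b:\ y(a)>y(b),\ c_b=c_a\}.
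\end{equation}
Since $y$ restores the sequence $c$, the strands with two given distinct contents cross equally often in each of the two directions.

\begin{Proposition}\label{exp}
The operators $\psi_k$ preserve $M$, and the vectors $\psi_ye$, $y\in S_n$, form an $\cO$-basis of $M$. Write $\sigma_ve=\sum_yt_{vy}\psi_ye$ and put $\Phi_y=\sum_vt_{vy}\sigma_v^\vee G$. Then
\begin{equation}\label{nf}
\Phi=\sum_{y\in W_c}\chi_y\Phi_y ,
\end{equation}
the $\Phi_y$ are regular at $c$, and their values at $c$ are linearly independent.
\end{Proposition}

\begin{proof}
For a rearrangement $\mathbf d$ of $c$, let $M[\mathbf d]$ be the intersection of $M$ with the $K$-span of those $e_w$ for which $(c_{w_1},\dots,c_{w_n})=\mathbf d$. The eigenvalues of the $X_k$ lie in $\cO$, so the Chinese remainder theorem gives $M=\bigoplus M[\mathbf d]$. A rational function of $X$ regular at $\mathbf d$ acts on $M[\mathbf d]$ as a polynomial in $X$ over $\cO$.

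From \eqref{ew} we get
\[
(\sigma_k-q)e_w=\frac{qu_a-q^{-1}u_b}{u_a-u_b}(e_{w'}-e_w).
\]
Moreover, $u_a-u_b=c_a(x_a-x_b)$ if $c_b=c_a$, and $qu_a-q^{-1}u_b=qc_a(x_a-x_b)$ if $c_b=q^2c_a$. In the other cases these two expressions are units of $\cO$. Consequently, on $M[\mathbf d]$,
\begin{equation}\label{psi2}
\psi_k=(\sigma_k-q)\,g(X)\ \text{ if }d_k=d_{k+1},\qquad
\psi_k=\Big(\sigma_k+\frac{\varepsilon X_{k+1}}{X_k-X_{k+1}}\Big)g(X)\ \text{ otherwise},
\end{equation}
where $g$ is regular and non-zero at $\mathbf d$. So $\psi_k$ maps $M[\mathbf d]$ into $M[s_k\mathbf d]$.

Both $\sigma_ye$ and $\psi_ye$ are non-zero multiples of the same $e_w$, with $\ell(y)$ inversions, plus terms with fewer inversions. By the preceding formulas, the ratio of the two leading coefficients is a unit of $\cO$. Hence $\psi_ye$ is a unit times $\sigma_ye$ plus a $K$-combination of the $\sigma_ve$ with $\ell(v)<\ell(y)$. The coefficients lie in $\cO$ because $\psi_ye\in M$. Thus the matrix $(t_{vy})$ is invertible over $\cO$.

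Finally, $\chi(\psi_ye)=0$ for $y\notin W_c$. Lemmas~\ref{fact} and~\ref{dual} give \eqref{nf}, and applying $\pi$ shows the linear independence.
\end{proof}

In particular, the coordinates of $\Phi$, the coordinates of $Y$, and the functions $\chi_y$ all generate the same $\cO$-module, namely $\chi(M)$.

\section{Fusion formulas for the algebra $H(m,1,n)$}

From now on $c$ is again the content vector of $\T$, so $W_c$ is the group of permutations of the nodes preserving every diagonal. We first state the four results.

\begin{Theorem}\label{main}
In the expansion \eqref{nf} we have $\F\Phi_1(c)=E_\T$. Along any sequence $u\to c$ of points with distinct coordinates, $\F\Phi(u)\to E_\T$ if and only if $\chi_y(x)\to0$ for all $y\in W_c\setminus\{1\}$.
\end{Theorem}

A \emph{merging chain} is a sequence of partitions of $\lam$ into convex blocks, beginning with the partition into single nodes and ending with $\{\lam\}$. Each step must replace two blocks $B,B'$ by their union, where no node of $B'$ precedes a node of $B$ in the order $\prec$.

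\begin{Theorem}\label{order}
The successive restrictions of $\F\Phi$ to the sets $L_\B$ of any merging chain are well defined, and the last one takes the value $E_\T$ at $c$. In particular,
\[
E_\T=\F\,\Phi\big|_{u_{a_1}=c_{a_1}}\cdots\big|_{u_{a_n}=c_{a_n}}
\]
for every ordering $a_1,\dots,a_n$ of the nodes in which all the sets $\{a_1,\dots,a_k\}$ are convex.
\end{Theorem}

\begin{Theorem}\label{ribbon}
Let $\B$ be a thin partition. Then $\Phi|_{L_\B}$ is regular at $c$ if and only if $\B$ has no ladder. If $\B$ is a tiling by ribbons with no ladder, the value at $c$ is $\F^{-1}E_\T$.

A tiling by ribbons has no ladder if the first node of each tile lacks a left or a lower neighbour in $\lam$.
\end{Theorem}

\begin{Theorem}\label{line}
Suppose that no diagram of $\lam$ contains the node $(4,4)$, and let $\eta>0$. Then $\F\Phi(u)=E_\T+O(\|x\|)$ as $x\to0$ in the cone where $|x_a-x_b|\geq\eta\|x\|$ for all $a\neq b$ with $c_a=c_b$.

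If some diagram contains $(4,4)$, then $\F\Phi$ does not tend to $E_\T$ along a generic line through $c$. If some diagram contains $(6,6)$, then $\Phi$ has a pole at $c$ on a generic line.
\end{Theorem}

The proofs take several steps. We begin with Theorem~\ref{order}, which identifies the value in all the others. Put
\[
Y_\T=\sum_{y\in S_n}v_\T^*(\sigma_yv_\T)\,\sigma_y^\vee .
\]

\begin{Proposition}\label{merge}
The successive restrictions of $Y$ along a merging chain are well defined, and the last one is the constant $Y_\T$.
\end{Proposition}

\begin{proof}
{\bf 1.} Let $B$ be convex. Some standard $m$-tableau fills $B$ with consecutive numbers. The vectors $v_{\mathcal S}$ for which $\mathcal S$ agrees with it outside $B$ span a module $V_B$ over $\widehat A_{|B|}$. Its weights are the content words of the \emph{standard orderings} of $B$, those compatible with $\prec$, and each has multiplicity one. Any basis vector generates $V_B$. Let $V_B(z)$ be this module with all $X_k$ multiplied by $z$.

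Arrange the blocks of all partitions in the chain so that, at each step, $B$ stands immediately to the left of $B'$ and their union takes their place. Let $V_\B(z)$ be the $\widehat A_n$-module induced from $\bigotimes_{B\in\B}V_B(z_B)$. By the shuffle lemma \cite{GV}, its weights, counted with multiplicity, are the shuffles of weights of the factors.

A generic point $u\in L_\B$ is thus a weight of multiplicity one. Let $P_z$ be the projector onto it, and put $\chi_\B(h)=\operatorname{tr}(P_zh)$ for $h\in A_n$. For the first partition the module is generically isomorphic to the principal series, so $\chi_\B(h)=\chi(he)$. For the last one, $\chi_\B(h)=v_\T^*(hv_\T)$. By Lemma~\ref{dual} it suffices to show that, at a step $\B\to\B'$, the function $\chi_\B(h)$ restricts to $\chi_{\B'}(h)$.

{\bf 2.} We claim that a generic point $u$ of $L_{\B'}$ still has multiplicity one in $V_\B(z)$. The letters from blocks other than $B,B'$ have forced places. We must therefore count the ways to write the content word of $B\cup B'$, ordered by $\T$, as a shuffle of standard words of $B$ and of $B'$. This number is unchanged if we interchange two neighbouring letters whose ratio is not $1$ or $q^{\pm2}$. Such interchanges connect all standard orderings of $B\cup B'$, so we may assume that $B$ comes first.

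In any shuffle, the first $|B|$ places are then filled by $B\setminus S$ and $S'$, where $S$ is an upper set of $B$ and $S'$ is a lower set of $B'$. The sets $S$ and $S'$ have the same multiset of contents. Suppose that they are not empty. In a diagram meeting $S$, take the last diagonal meeting $S$, and nodes $a\in S$, $b\in S'$ on it. Then $a\prec b$. The right neighbour of $a$ lies between $a$ and $b$, so it belongs to $B\cup B'$, and hence to $S\cup S'$. It lies on the following diagonal, which is a contradiction. So $S=S'=\varnothing$, and the shuffle is unique.

{\bf 3.} It follows that $P_z$ is regular at a generic point of $L_{\B'}$. The standard orderings with $B$ first span a copy of $V_B\otimes V_{B'}$ in $V_{B\cup B'}$. Frobenius reciprocity then gives a surjection $V_\B(z)\to V_{\B'}(z)$ when $z_B=z_{B'}$. By part 2, the weight $u$ does not occur in its kernel, so the two traces agree.
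\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Suppose that all the sets $\{a_1,\dots,a_k\}$ are convex. Then $a_k$ is maximal or minimal in the $k$-th set, so adding the nodes one at a time is a merging chain. As $Y$ is homogeneous of degree $0$, we may fix $z_B=1$ on the growing block. The restrictions then become the consecutive evaluations.

By Lemma~\ref{fact} and Proposition~\ref{merge}, every merging chain gives the value $Y_\T G(c)$ for $\Phi$. For the order $1,\dots,n$, formula \eqref{OP} shows that
\begin{equation}\label{value}
\F\,Y_\T\,G(c)=E_\T .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi\mapsto\bar\xi$ be the homomorphism $M\to V_{\lam}$ given by $e\mapsto v_\T$ and evaluation at $c$. It maps $M[\mathbf d]$ into the space of weight $\mathbf d$, and by \eqref{psi2} its kernel is stable under the $\psi_k$. No weight of $V_{\lam}$ has two equal consecutive entries. Hence
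\begin{equation}\label{kill}
\bar\xi=0\quad\text{if $\xi=\psi_{k_l}\cdots\psi_{k_1}e$ and some step crosses two equal contents.}
\end{equation}
This applies to $\psi_ye$ for $y\in W_c\setminus\{1\}$. For $y\notin W_c$, the image of $\psi_ye$ has a weight other than $c$. Therefore $v_\T^*(\sigma_vv_\T)=t_{v1}(c)$, and $\Phi_1(c)=Y_\T G(c)$. The first assertion now follows from \eqref{value}. The second follows from Proposition~\ref{exp}, since the $\Phi_y(c)$ are linearly independent.
\end{proof}

Lemmas~\ref{fact} and~\ref{dual} and formula \eqref{value} also give the following implication, used below:
\begin{equation}\label{test}
\F\Phi(u)\to E_\T\quad\Longrightarrow\quad\chi(\xi)\to v_\T^*(\bar\xi)\ \text{ for every }\xi\in M .
\end{equation}

Theorem~\ref{ribbon} rests on two lemmas.

\begin{Lemma}\label{two}
Let $B,B'$ be distinct blocks of a thin partition $\B$. The function $\Phi|_{L_\B}$ has a pole along $z_B=z_{B'}$ if and only if these two blocks, in one of the two orders, carry a ladder.
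\end{Lemma}

\begin{proof}
{\bf 1.} Apply Proposition~\ref{exp} at a generic point $c'$ of this hypersurface of $L_\B$. In this proof, $x$, $\psi_k$ and $\chi_y$ refer to $c'$. There is a pole if and only if some $\chi_y|_{L_\B}$ has one.

The elements of $W_{c'}$ correspond to the sets $I$ of diagonals meeting both blocks: $y_I$ interchanges the two nodes of $B\cup B'$ on each diagonal in $I$. The strands of the other blocks do not cross each other, and their remaining crossings are of the third kind in \eqref{psi}. We therefore consider only nodes of $B\cup B'$.

Each diagonal in $I$ gives exactly one step of the first kind in \eqref{psi}. Only the term in $e_w$ can contribute to $\chi$, since the two labels could not be interchanged back. Thus $\chi_{y_I}$ is, up to sign, a single product. It has a factor $(x_a-x_b)^{-1}$ for each diagonal in $I$. It has a factor $x_a-x_b$ each time a label $a$ moves to the right of a label $b$ from the following diagonal. On $L_\B$ each difference is $0$ or $\pm t$, where $t$ is proportional to $z_B-z_{B'}$. So $\chi_{y_I}|_{L_\B}$ is $0$ or $\pm t^{d(y_I)}$.

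{\bf 2.} Two consecutive diagonals contribute to the numerator half as many factors as there are crossings between their strands. This number is:
\begin{itemize}
\item $0$, if neither diagonal is in $I$;
\item the number of nodes of the other diagonal lying between the two interchanged nodes, if exactly one is in $I$;
\item $0$, $1$ or $2$, if both are in $I$, according as the two pairs of nodes are separated, alternating or nested.
\end{itemize}
In the alternating case the four labels undergo just two interchanges, and each of the two pairs must become adjacent at some moment. The interchanged labels are therefore the two middle ones. Their difference is non-zero on $L_\B$ exactly when they lie in different blocks. This means that the same block contains the smaller node on both diagonals, which is condition (L1).

{\bf 3.} Cut $I$ into maximal runs of consecutive diagonals in which neighbouring pairs are not separated. A run of $r$ diagonals contributes $r$ factors to the denominator and at least $r-1$ to the numerator. It contributes exactly $r-1$ only when all its neighbouring pairs alternate and (L2) holds. So if $d(y_I)<0$ and $\chi_{y_I}|_{L_\B}\ne0$, one of the runs is a ladder. Conversely, if $I$ is the set of diagonals of a ladder, then $\chi_{y_I}|_{L_\B}=\pm t^{-1}$.
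\end{proof}

The second lemma is a familiar fact about ribbon tilings.

\begin{Lemma}\label{peel}
In any tiling of a non-empty Young diagram by ribbons, some tile can be removed leaving a Young diagram.
\end{Lemma}

\begin{proof}
Traverse the lower right boundary of the diagram by east and north steps. Consider the tiles whose first node has its bottom edge on this boundary. The tile containing the lowest node of the first column is one of them. Let $B$ be the last one.

Suppose that the lower right boundary of $B$ leaves that of the diagram. At the point of departure the former goes north and the latter goes east. The node above this east step is not in $B$, has its left neighbour in $B$, and has no lower neighbour. It is thus the first node of a later tile, a contradiction. Hence the lower right boundary of $B$ lies on that of the diagram, and $B$ is removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ribbon}]
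The only possible polar divisors of $\Phi|_{L_\B}$ through $c$ are the hypersurfaces $z_B=z_{B'}$. A rational function is regular at a point lying on none of its polar divisors, so Lemma~\ref{two} gives the first assertion.

Let $\B$ be a tiling by ribbons. Assemble each tile node by node, in a standard ordering. Then join the tiles one at a time, so that each partial union is an $m$-partition; this is possible by Lemma~\ref{peel}. We obtain a merging chain passing through $\B$. Since $\Phi$ is regular at a generic point of $L_\B$, its successive restriction to $L_\B$ is $\Phi|_{L_\B}$. If this function is regular at $c$, its value is $\F^{-1}E_\T$ by Theorem~\ref{order}.

For the last assertion, suppose that there is a ladder. Let $a_r=\gamma_0\prec\gamma_1\prec\dots\prec\gamma_t=b_r$ be consecutive nodes of its last diagonal, and let $\beta_i$ be the right neighbour of $\gamma_i$, for $i<t$. The node $\beta_i$ has left neighbour $\gamma_i$ and lower neighbour $\gamma_{i+1}$. By hypothesis it is not a first node, so it shares a tile with one of them. By (L2), $\beta_0$ is in the tile of $\gamma_1$. As a tile meets a diagonal at most once, $\beta_1$ is then in the tile of $\gamma_2$, and so on. Finally $\beta_{t-1}$ is in the tile of $b_r$, contrary to (L2).
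\end{proof}

It remains to examine the degrees \eqref{deg}.

\begin{Lemma}\label{pos}
If no diagram of $\lam$ contains $(4,4)$, then $d(y)\geq1$ for all $y\in W_c\setminus\{1\}$.
\end{Lemma}

\begin{proof}
The degree is additive over the diagrams, so we consider a single one. Number the nodes of each diagonal increasingly. Then $y$ acts on the diagonal $j-i=k$ by an element $y_k\in S_3$, which fixes the numbers of missing nodes.

For $k\geq0$, the $i$-th node of diagonal $k$ precedes the $j$-th node of diagonal $k+1$ exactly when $i\le j$. These two diagonals therefore contribute $N(y_k,y_{k+1})$ to the first term of \eqref{deg}, where
\[
N(g,h)=\#\{(i,j):\ 1\le j<i\le3,\ g(i)\le h(j)\}.
\]
Missing nodes do not affect this count. Likewise, the diagonals $-k$ and $-k-1$ contribute $N(y_{-k},y_{-k-1})$.

Put $p(g)=N(g,1)$ and $s(g,h)=N(g,h)-\ell(h)+p(h)-p(g)$. Telescoping gives
\[
d(y)=2p(y_0)-\ell(y_0)+\sum_{k\geq0}\big(s(y_k,y_{k+1})+s(y_{-k},y_{-k-1})\big).
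\]
The values of $s(g,h)$, and of $p(g)$ and $2p(g)-\ell(g)$, are:
\[
\begin{array}{c|cccccc|cc}
g\backslash h&123&213&132&231&312&321&p&2p-\ell\\\hline
123&0&1&1&2&2&1&0&0\\
213&0&0&1&1&1&0&1&1\\
132&0&0&0&1&1&1&1&1\\
231&0&0&0&0&1&0&2&2\\
312&0&0&0&1&0&0&2&2\\
321&0&1&0&1&1&0&2&1
\end{array}
\]
All entries are non-negative. If $y_0\ne1$, the last column gives $d(y)\ge1$. If $y_0=1$ and $y\neq1$, the sum contains a term $s(1,h)\geq1$ with $h\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
{\bf 1.} In the given cone, $\chi_y=O(\|x\|^{d(y)})$. The first assertion follows from \eqref{nf}, Theorem~\ref{main} and Lemma~\ref{pos}.

{\bf 2.} Divide each diagonal into \emph{groups} of consecutive nodes, at least one group having two or more nodes. Order the groups by the mean value of $i+j$, breaking ties arbitrarily, and order each group increasingly. This gives an ordering $w$ of all the nodes, which is increasing on each diagonal.

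Define $\xi\in M$ by applying to $e$ the operators $\psi_k$ of three words in turn:
\begin{itemize}
\item a shortest word leading from $(1,\dots,n)$ to $w$;
\item a reduced word for the longest permutation of each group;
\item the first word read backwards.
\end{itemize}
The first and third words cross no equal contents. On each group, the second acts up to sign as the transpose of the top divided difference, which is $\Delta^{-1}\sum_g\operatorname{sgn}(g)\,g$. Here $\Delta$ is the Vandermonde product of the variables $x_a$ of the group. Only $g=1$ contributes to $\chi$, so
\begin{equation}\label{mono}
\chi(\xi)=\pm\prod(x_a-x_b)\Big/\prod_{\text{groups}}\Delta .
\end{equation}
The numerator runs over the pairs of nodes on consecutive diagonals whose order is reversed in $w$. By \eqref{kill}, $\bar\xi=0$.

{\bf 3.} Suppose that a diagram contains $(4,4)$. Take the groups
\[
\{(1,1),(2,2)\},\quad\{(3,3),(4,4)\},\quad\{(1,2),(2,3),(3,4)\},\quad\{(2,1),(3,2),(4,3)\},
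\]
all other nodes being single. Write $x_{ij}$ for the variable of the node $(i,j)$. Then \eqref{mono} becomes
\begin{equation}\label{four}
\chi(\xi)=\pm\frac{\omega\,\omega'}{(x_{11}-x_{22})(x_{33}-x_{44})},\qquad
\omega=\frac{(x_{22}-x_{12})(x_{33}-x_{34})(x_{13}-x_{12})(x_{24}-x_{34})}{\Delta(x_{12},x_{23},x_{34})},
\end{equation}
where $\omega'$ is obtained from $\omega$ by $x_{ij}\mapsto x_{ji}$. This function has degree $0$, so it is a non-zero constant on a generic line through $c$. By \eqref{test}, $\F\Phi$ does not tend to $E_\T$ along such a line.

{\bf 4.} Suppose that a diagram contains $(6,6)$. Inside the $6\times6$ square take the following groups: the main diagonal; the first two nodes and the last three nodes of each diagonal $\pm1$; and each diagonal $\pm2$. All other nodes are single. The denominator of \eqref{mono} has degree $15+2(1+3+6)=35$.

On the diagonals $0,1,2,3$ of the square, the values of $i+j$, with the groups in brackets, are
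\[
[2,4,6,8,10,12],\qquad[3,5]\,[7,9,11],\qquad[4,6,8,10],\qquad[5]\,[7]\,[9].
\]
The numbers of reversed pairs between consecutive diagonals are $9$, $4$ and $4$, and the same holds on the other side. The numerator therefore has degree $34$, and $\chi(\xi)$ has a pole at $c$ on a generic line. Since $\chi(\xi)$ is an $\cO$-combination of the coordinates of $\Phi$, so does $\Phi$.
\end{proof}

\begin{Examples}
\textbf{(i)} For the shape $(2,2)$ filled by rows, $W_c=\{1,y\}$. The word $y=s_1s_2s_3s_2s_1$ gives
\[
\chi_y=\frac{(x_1-x_2)(x_1-x_3)}{x_1-x_4}.
\]
So $\F\Phi\to E_\T$ exactly when this fraction tends to $0$.

\textbf{(ii)} The assertion about the value in Theorem~\ref{ribbon} does not extend to all thin partitions. Divide the $4\times4$ square into the blocks $A,B,C,D$ shown below and four single nodes:
\[
\begin{array}{cccc}A&A&B&\cdot\\ \cdot&D&B&A\\ C&D&B&\cdot\\ \cdot&D&C&C\end{array}
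\]
Between any two nodes of one diagonal there is a node on a neighbouring diagonal belonging to one of their two blocks. So there is no ladder with $r=1$. Only the pairs $A,B$ and $C,D$ share two consecutive diagonals, and for them (L1) fails. Hence $\Phi|_{L_\B}$ is regular at $c$. However, \eqref{four} restricts to $\pm1$ on $L_\B$. By \eqref{test}, the value at $c$ is not $\F^{-1}E_\T$.
\end{Examples}

\section{Remarks on other values of the parameters}\label{sec-rem}

{\bf 1.} Now drop the restrictions \eqref{ss}. For $\mathbf d\in\C^n$, let $e(\mathbf d)\in H_n$ be the projector onto the generalized eigenspace of $(J_1,\dots,J_n)$ with eigenvalue $\mathbf d$. These are the idempotents used in \cite{BK}. Under \eqref{ss}, the non-zero ones are the $E_\T$. In general they need not be primitive in $H_n$. Put
\[
\Psi=\Phi\cdot\prod_{k}\frac1{f(u_k)}\prod_{i<k}\frac{(u_k-u_i)^2}{(u_k-q^2u_i)(u_k-q^{-2}u_i)} .
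\]

\begin{Proposition}
For all values of the parameters, $\displaystyle e(\mathbf d)=\Res_{u_n=d_n}\cdots\Res_{u_1=d_1}\Psi$.
\end{Proposition}

\begin{proof}
By \eqref{YB}, $\Psi=\rho_n\cdots\rho_1$, where $\rho_1=(u_1-\tau)^{-1}$ and
\[
\rho_k(u_1,\dots,u_k)=\bsi_{k-1}(u_{k-1},u_k)^{-1}\rho_{k-1}(u_1,\dots,u_{k-2},u_k)\,\sigma_{k-1}^{-1}.
\]
Consider a module on which the $u_i$ act as commuting endomorphisms, with $u_k$ an indeterminate. If $J_{k-1}\xi=u_{k-1}\xi$, direct expansion gives, as in \cite{OP},
\[
\sigma_{k-1}^{-1}(u_k-J_k)\xi=(u_k-J_{k-1})\,\bsi_{k-1}(u_{k-1},u_k)\,\xi .
\]
By induction on $k$, it follows that $\rho_k\xi=(u_k-J_k)^{-1}\xi$ whenever $J_i\xi=u_i\xi$ for all $i<k$.

We show by induction on $n$ that the iterated residue of $g\Psi$ is $g(J)e(\mathbf d)$, for every scalar rational function $g$ regular at $\mathbf d$. The coefficients of $g$ may lie in any extension field of $\C$. Put $e'=e(d_1,\dots,d_{n-1})$. Expand $g\rho_n$ in a basis of $H_n$ and apply the induction hypothesis to each coefficient. The first $n-1$ residues then give $g\rho_n$ applied to $e'$, where $u_i$ acts for $i<n$ as right multiplication by $J_i$. By the preceding paragraph this equals
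\[
g(J_1,\dots,J_{n-1},u_n)(u_n-J_n)^{-1}e'.
\]
Its residue at $u_n=d_n$ is $g(J)e(\mathbf d)$.
\end{proof}

{\bf 2.} Theorems~\ref{main}--\ref{line} also hold for the symmetric group, which is the setting of \cite[Chapter~5]{Gr2}. One uses the degenerate affine Hecke algebra, the elements $s_k+1/(a-b)$, the contents $j-i$, and the coordinates $x_a=u_a-c_a$. The condition $c_b=q^2c_a$ becomes $c_b=c_a+1$, the set $L_\B$ is given by $u_a=c_a+z_B$, and the fraction in \eqref{ew} becomes $(u_a-u_b+1)/(u_a-u_b)$. The operators \eqref{psi} and the functions $\chi_y$ are unchanged. The proofs are the same, with Molev's formula \cite{Mo} in place of \eqref{OP}.

\end{document}
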